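\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathcal{D}}
\newcommand{\SkewB}{\mathcal{LSBA}}
\newcommand{\LCBSh}{\mathcal{ESLCBS}}
\newcommand{\SB}{\mathbf{SB}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\title{A short proof of Stone duality for skew Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kudryavtseva's theorem that left-handed skew Boolean algebras and \'{e}tale spaces over locally compact Boolean spaces form equivalent categories. The proof starts from the axioms and, beyond textbook generalities, quotes only the classical Stone duality. It rests on one formula: the intersection of two sections is the union of their common restrictions. The companion theorem for algebras with intersections follows from the same formula.
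\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct proof of the following results of Kudryavtseva \cite{K}. We write $\SkewB$ for the category of left-handed skew Boolean algebras and proper homomorphisms, and $\LCBSh$ for the category of \'{e}tale spaces over locally compact Boolean spaces and cohomomorphisms over continuous proper maps.

\begin{theorem}\label{th:main}
Taking compact sections defines an equivalence of categories $\SB:\LCBSh\to\SkewB$.
\end{theorem}

\begin{corollary}\label{cor:main}
The functor $\SB$ restricts to an equivalence between \'{e}tale spaces over Boolean spaces, with all cohomomorphisms, and the full subcategory of $\SkewB$ of algebras whose maximal lattice image is a Boolean algebra.
\end{corollary}

\begin{theorem}\label{th:int}
The functor $\SB$ restricts to an equivalence between \'{e}tale spaces with compact clopen equalizers, with the injective morphisms of $\LCBSh$, and left-handed skew Boolean $\cap$-algebras, with the proper homomorphisms that preserve~$\cap$.
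\end{theorem}

\begin{corollary}\label{cor:int}
The equivalence of Theorem \ref{th:int} restricts further to one between the \'{e}tale spaces whose base is a Boolean space and the $\cap$-algebras whose maximal lattice image is a Boolean algebra.
\end{corollary}

Several proofs are known, and each passes through an auxiliary theory. The original one \cite{K} studies preprime filters, prime filters and homomorphisms to a three-element algebra, and then constructs a second functor and two natural isomorphisms. Bauer and Cvetko-Vah \cite{BC} treat algebras with intersections, using the description of their congruences from \cite{BL}. Bauer, Cvetko-Vah, Gehrke, van Gool and Kudryavtseva \cite{BCGGK} prove a more general duality for strongly distributive skew lattices, in which the stalks come from primitive quotient algebras. Kudryavtseva and Lawson \cite{KL} first identify skew Boolean algebras with certain presheaves, called Boolean sets, and then dualize these by means of ultrafilters. Berger and Gehrke \cite{BG} go from normal bands through sheaves on distributive lattices to sheaves on spectral spaces. Their theorem, stated for a compact base, also extends work of Bergman \cite{Berg}.

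Our proof needs no filters, ideals or primitive quotients of a skew Boolean algebra, no intermediate category, and no passage between sheaves and \'{e}tale spaces. It does not use the distributive laws \cite{L3}, which enter the proofs in \cite{K,BCGGK,KL}; they come out as a consequence. Instead, everything is deduced from the formula
\[
s\cap t=\bigcup\{r: r\leq s,\ r\leq t\},
\]
which expresses the overlap of two compact sections through the natural partial order. In a given \'{e}tale space the formula shows that homomorphisms act on points. For an abstract algebra it tells us how to glue the space together, and it then supplies both the topology and the local homeomorphism. It also lets a single compactness argument prove that the representation is injective and surjective, with no further appeal to the prime ideal theorem.

The contribution is this shorter argument, not the objects that occur in it. The gluing is the classical construction of germs. The relation by which we glue underlies the sets $X_{a,F}$ of \cite{K} and is called conjugacy in \cite{KL}, the earlier work closest to ours. The plan of showing that the functor of sections is full, faithful and essentially surjective is that of \cite{BCGGK}. The use of compactness for surjectivity is standard; see \cite{BC}.

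Sections \ref{s:csd}--\ref{s:etale} contain the definitions and two lemmas on skew Boolean algebras. The functor $\SB$ is defined in Section \ref{s:functor}, and the \'{e}tale space of an algebra in Section \ref{s:space}. Theorem \ref{th:main} is proved in Section \ref{s:proof1} and Theorem \ref{th:int} in Section \ref{s:proof2}.

\section{Classical Stone duality}\label{s:csd}

A \emph{generalized Boolean algebra} is a relatively complemented distributive lattice with zero or, equivalently, a lattice with zero whose principal ideals are Boolean lattices. A homomorphism $h:B\to B'$ is \emph{proper} if every element of $B'$ lies below an element of $h(B)$. A \emph{locally compact Boolean space} is a Hausdorff space $X$ with a base of compact open sets; if $X$ is compact, it is a \emph{Boolean space}. The compact open subsets of $X$ form a generalized Boolean algebra $X^{\star}$. A continuous map is \emph{proper} if preimages of compact sets are compact.

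\begin{theorem}[\cite{St,D}]\label{th:stone}
Every generalized Boolean algebra is isomorphic to $X^{\star}$, where $X$ is its locally compact Boolean space of prime filters. For locally compact Boolean spaces $X$ and $Y$, the assignment $f\mapsto f^{-1}$ is a bijection from the continuous proper maps $X\to Y$ onto the proper homomorphisms $Y^{\star}\to X^{\star}$.
\end{theorem}

\section{Preliminaries on skew Boolean algebras}\label{s:sba}

We follow the definitions of \cite{K}. A \emph{skew lattice} is a set $S$ with associative idempotent operations $\wedge$ and $\vee$ that obey the absorption laws
\[
a\wedge(a\vee b)=a\vee(a\wedge b)=a=(b\vee a)\wedge a=(b\wedge a)\vee a.
\]
In its \emph{natural partial order}, $a\leq b$ means $a\wedge b=b\wedge a=a$ or, equivalently, $a\vee b=b\vee a=b$. All our skew lattices are \emph{left-handed}: they satisfy $a\wedge b\wedge a=a\wedge b$ and $b\vee a\vee b=a\vee b$. Consequently
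\begin{equation}\label{eq:order}
a\wedge b\leq a \qquad\text{and}\qquad b\leq a\vee b.
\end{equation}

We call $S$ a \emph{skew Boolean algebra} if it has a least element $0$, if it is \emph{symmetric} (two elements commute under $\wedge$ exactly when they commute under $\vee$), and if each subalgebra $\lceil a\rceil=\{c:c\leq a\}$ is a Boolean lattice. The complement of $a\wedge b$ in $\lceil a\rceil$ is denoted by $a\setminus b$. A \emph{homomorphism} preserves $\wedge$, $\vee$ and $0$. It then preserves $\leq$ and, by uniqueness of complements, also $\setminus$. If any two elements $a,b$ have a greatest lower bound $a\cap b$, then $S$ is a \emph{skew Boolean $\cap$-algebra}.

Write $a\mathrel{\D}b$ if $a\wedge b=a$ and $b\wedge a=b$, and let $\alpha:S\to S/\D$ be the projection. The first lemma is well known \cite{L1,L2}; we include a proof.

\begin{lemma}\label{lem:D}
Let $S$ be a skew Boolean algebra. Then $\D$ is a congruence, $S/\D$ is a generalized Boolean algebra, and $\alpha$ maps each $\lceil a\rceil$ isomorphically onto the principal ideal of $\alpha(a)$.
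\end{lemma}

\begin{proof}
Write $a\preceq b$ if $a\wedge b=a$; by absorption this is the same as $a\vee b=b$. Then $\preceq$ is a preorder with associated equivalence $\D$, and $a\wedge b\preceq a,b\preceq a\vee b$ by left-handedness. If $c\preceq a,b$ then $c\wedge a\wedge b=c$, and if $a,b\preceq c$ then $a\vee b\vee c=c$. So the poset $S/\D$ is a lattice with zero and $\alpha$ is a homomorphism. It is injective on $\lceil a\rceil$, where $\wedge$ is commutative. It maps $\lceil a\rceil$ onto the principal ideal of $\alpha(a)$, since $\alpha(b)=\alpha(a\wedge b)$ for $b\preceq a$. In particular, all principal ideals of $S/\D$ are Boolean.
\end{proof}

The lattice $S/\D$ is the \emph{maximal lattice image} of $S$. A homomorphism $S\to T$ preserves $\D$, and is called \emph{proper} if the induced map $S/\D\to T/\D$ is proper.

The next inequality is deduced in \cite[Section 2]{KL} from the distributive laws. It follows directly from symmetry.

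\begin{lemma}\label{lem:join}
In a skew Boolean algebra, $a\setminus b\leq a\vee b$.
\end{lemma}

\begin{proof}
Put $c=a\setminus b$. Then $c\wedge b=c\wedge a\wedge b=0$ and $b\wedge c=b\wedge c\wedge b=0$. By absorption, symmetry and \eqref{eq:order},
\[
a\vee b=c\vee(a\wedge b)\vee b=c\vee b=b\vee c\geq c. \qedhere
\]
\end{proof}

\section{Preliminaries on \'{e}tale spaces}\label{s:etale}

An \emph{\'{e}tale space} over a locally compact Boolean space $X$ is a space $E$, not necessarily Hausdorff, with a surjective local homeomorphism $\pi:E\to X$. Its \emph{stalks} are the sets $E_x=\pi^{-1}(x)$. A \emph{section} is a continuous map $s$ from an open set $\dom s\subseteq X$ to $E$ such that $s(x)\in E_x$. As usual \cite{Br}, we identify a section with its image. The sections are then the open subsets of $E$ on which $\pi$ is injective, and each is homeomorphic to its domain.

Let $E^{\star}$ be the set of compact sections. As $X^{\star}$ is a base of $X$ and $\pi$ is a local homeomorphism, $E^{\star}$ is a base of $E$. Hence, for all sections $s$ and $t$,
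\begin{equation}\label{eq:overlap}
s\cap t=\bigcup\{r\in E^{\star}: r\subseteq s,\ r\subseteq t\}.
\end{equation}
We say that $E$ has \emph{compact clopen equalizers} if $s\cap t\in E^{\star}$ for all $s,t\in E^{\star}$.

Let $G$ and $E$ be \'{e}tale spaces over $Y$ and $X$. A \emph{cohomomorphism} $k:G\rightsquigarrow E$ consists of a continuous map $f:X\to Y$ and maps $k_x:G_{f(x)}\to E_x$, $x\in X$, such that for each section $s$ of $G$ the map
\[
k(s):f^{-1}(\dom s)\to E,\qquad x\mapsto k_x(s(f(x))),
\]
is a section of $E$. It is a morphism from $G$ to $E$ in $\LCBSh$ if $f$ is proper, and it is called \emph{injective} if every $k_x$ is injective. Morphisms are composed by composing the maps of base spaces and the maps of stalks.

\section{The functor $\SB:\LCBSh\to\SkewB$}\label{s:functor}

We equip $E^{\star}$ with Leech's operations on partial functions \cite{L3}, called quasi-intersection and quasi-union in \cite{K}:
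\[
s\wedge t=s|_{\dom s\,\cap\,\dom t},\qquad s\vee t=t\cup s|_{\dom s\,\setminus\,\dom t}.
\]
Both results lie in $E^{\star}$, because $X^{\star}$ is closed under intersection, union and difference.

\begin{lemma}\label{lem:sections}
$E^{\star}$ is a left-handed skew Boolean algebra whose natural partial order is inclusion, and $\dom$ induces an isomorphism $E^{\star}/\D\to X^{\star}$.
\end{lemma}

\begin{proof}
With any bracketing, $s_1\wedge\dots\wedge s_n$ is the restriction of $s_1$ to the intersection of the domains, and $s_1\vee\dots\vee s_n$ takes at $x$ the value of the last $s_i$ defined at $x$. This gives associativity, idempotency and left-handedness. By definition,
\[
s\wedge t=s\iff \dom s\subseteq\dom t\iff s\vee t=t,
\]
\[
t\wedge s=s\iff s\subseteq t\iff t\vee s=t.
\]
These equivalences give the absorption laws, and show that $\leq$ is inclusion and that $\D$ is equality of domains. The empty section is the least element. Under either operation, $s$ and $t$ commute exactly when they agree on $\dom s\cap\dom t$. The homomorphism $\dom$ maps $\lceil s\rceil$ bijectively onto the Boolean lattice of compact open subsets of $\dom s$.

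Finally, let $U\in X^{\star}$. Since $\pi$ is onto, $U$ is the union of the domains of the compact sections inside $\pi^{-1}(U)$. Finitely many of these sections suffice, and their join has domain $U$.
\end{proof}

Let $k:G\rightsquigarrow E$ be a morphism over $f$. The map $s\mapsto k(s)$ from $G^{\star}$ to $E^{\star}$ preserves inclusion and acts on domains as $f^{-1}$. Hence it preserves restrictions and unions of sections, and so $\wedge$, $\vee$ and $0$. It is proper by Lemma \ref{lem:sections} and Theorem \ref{th:stone}. Denoting it by $\SB(k)$ and putting $\SB(E)=E^{\star}$, we obtain a functor.

\section{The \'{e}tale space of a skew Boolean algebra}\label{s:space}

Let $S$ be a skew Boolean algebra. Lemma \ref{lem:D} and Theorem \ref{th:stone} give a locally compact Boolean space $X$ and a surjective homomorphism $d:S\to X^{\star}$ that maps each $\lceil a\rceil$ isomorphically onto the lattice of compact open subsets of $d(a)$.

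We glue the sets $d(a)$ along the order of $S$. On the pairs $(a,x)$ with $a\in S$ and $x\in d(a)$, define
\[
(a,x)\sim(b,y)\iff x=y\ \text{ and }\ x\in d(c)\text{ for some }c\leq a,b.
\]
This relation is reflexive and symmetric. It is transitive because, if $c\leq a,b$ and $c'\leq b,e$, then $c\wedge c'$ is a meet in the lattice $\lceil b\rceil$, so that $c\wedge c'\leq a,e$, while $d(c\wedge c')=d(c)\cap d(c')$.

Let $E$ be the set of equivalence classes, let $\widehat a(x)$ be the class of $(a,x)$, and put $\pi(\widehat a(x))=x$. We identify the map $\widehat a:d(a)\to E$ with its image. By the definition of $\sim$, we have $\widehat c\subseteq\widehat a$ whenever $c\leq a$, and
\begin{equation}\label{eq:glue}
\widehat a\cap\widehat b=\bigcup\{\widehat c: c\leq a,\ c\leq b\}.
\end{equation}
Thus the sets $\widehat a$, which cover $E$, are a base of a topology on $E$.

\begin{lemma}\label{lem:etale}
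$E$ is an \'{e}tale space over $X$, and $\widehat a\in E^{\star}$ for all $a\in S$.
\end{lemma}

\begin{proof}
By \eqref{eq:glue}, the sets $\widehat c$ with $c\leq a$ are a base of the open subspace $\widehat a$. The bijection $\pi:\widehat a\to d(a)$ carries this base onto the base $\{d(c):c\leq a\}$ of the compact open set $d(a)$, so it is a homeomorphism. Since the sets $d(a)$ cover $X$, the map $\pi$ is onto.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:proof1}

A functor that is essentially surjective, full and faithful is an equivalence \cite[IV.4]{ML}. The theorem therefore follows from the next two lemmas.

\begin{lemma}\label{lem:objects}
For $S$ and $E$ as in Section \ref{s:space}, the map $a\mapsto\widehat a$ is an isomorphism $S\to E^{\star}$.
\end{lemma}

\begin{proof}
The map preserves order, and $\dom\widehat a=d(a)$. Hence $\widehat 0$ is empty, while $\widehat{a\wedge b}$ and $\widehat{a\setminus b}$ are the restrictions of $\widehat a$ to $d(a)\cap d(b)$ and to $d(a)\setminus d(b)$. In particular, $\widehat{a\wedge b}=\widehat a\wedge\widehat b$. By \eqref{eq:order} and Lemma \ref{lem:join}, the section $\widehat{a\vee b}$ contains $\widehat b\cup\widehat{a\setminus b}=\widehat a\vee\widehat b$. Both have domain $d(a)\cup d(b)$, so they are equal. Thus the map is a homomorphism.

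Suppose that $s\in E^{\star}$ is written as $s=\bigcup_{c\in C}\widehat c$ with $C\subseteq S$. By compactness, finitely many terms suffice. As they are restrictions of one section, their union is their join. So
\begin{equation}\label{eq:compact}
s=\widehat e,\qquad\text{where } e=c_1\vee\dots\vee c_n \text{ and } c_1,\dots,c_n\in C
\end{equation}
(with $e=0$ if $n=0$). Every $s\in E^{\star}$ is open, hence is such a union, and so the map is surjective. If $\widehat a=\widehat b$, then by \eqref{eq:glue} we may apply \eqref{eq:compact} to $s=\widehat a$ and $C=\lceil a\rceil\cap\lceil b\rceil$. This gives $e\leq a,b$ with $d(e)=d(a)=d(b)$. Since $d$ is injective on $\lceil a\rceil$ and on $\lceil b\rceil$, we get $a=e=b$.
\end{proof}

\begin{lemma}\label{lem:morphisms}
Let $G$ and $E$ be \'{e}tale spaces over $Y$ and $X$. Every proper homomorphism $\varphi:G^{\star}\to E^{\star}$ equals $\SB(k)$ for exactly one morphism $k:G\rightsquigarrow E$.
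\end{lemma}

\begin{proof}
By Lemma \ref{lem:sections} and Theorem \ref{th:stone}, there is exactly one continuous proper map $f:X\to Y$ such that $\dom\varphi(s)=f^{-1}(\dom s)$ for all $s\in G^{\star}$. A morphism $k$ satisfies $\SB(k)=\varphi$ precisely when it lies over $f$ and
\begin{equation}\label{eq:k}
k_x(s(f(x)))=\varphi(s)(x)\qquad\text{whenever } s\in G^{\star} \text{ and } f(x)\in\dom s.
\end{equation}
Every point of $G$ lies on a compact section, so there is at most one such $k$.

To see that \eqref{eq:k} does define maps $k_x$, suppose that $s(f(x))=t(f(x))$. By \eqref{eq:overlap}, some $r\in G^{\star}$ with $r\subseteq s,t$ is defined at $f(x)$. Then $\varphi(r)$ is defined at $x$ and is contained in both $\varphi(s)$ and $\varphi(t)$, whence $\varphi(s)(x)=\varphi(t)(x)$. Finally, an arbitrary section $s$ of $G$ is a union of compact sections $r$. So $k(s)$ is the union of the open sets $\varphi(r)$, and is therefore a section.
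\end{proof}

This proves Theorem \ref{th:main}. For Corollary \ref{cor:main}, note that $E^{\star}/\D\cong X^{\star}$ has a greatest element exactly when $X$ is compact, and that all continuous maps between Boolean spaces are proper.

We add two remarks, neither of which was used above. First, $\wedge$ distributes over $\vee$ on both sides for partial functions, so Lemma \ref{lem:objects} yields the distributive laws for $S$. Second, a point $F\in X$ is a prime filter of $S/\D$, and the class $\widehat a(F)$ consists of the pairs $(b,F)$ with $b$ in the set $X_{a,F}$ of \cite[Section 6]{K}. Thus the space of Section \ref{s:space} is the spectrum constructed there, and $a\mapsto\widehat a$ is the isomorphism $\beta_S$ of \cite{K}.

\section{Proof of Theorem \ref{th:int}}\label{s:proof2}

Isomorphisms preserve greatest lower bounds. In view of Lemmas \ref{lem:objects} and \ref{lem:morphisms}, it therefore suffices to match the objects and the morphisms of the two subcategories.

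\begin{lemma}
An \'{e}tale space $E$ has compact clopen equalizers if and only if $E^{\star}$ is a skew Boolean $\cap$-algebra. In that case $\cap$ is the intersection of sets.
\end{lemma}

\begin{proof}
If the set $s\cap t$ belongs to $E^{\star}$, it is the greatest lower bound of $s$ and $t$. Conversely, if $s$ and $t$ have a greatest lower bound in $E^{\star}$, then by \eqref{eq:overlap} it is the set $s\cap t$.
\end{proof}

\begin{lemma}
A morphism $k:G\rightsquigarrow E$ between \'{e}tale spaces with compact clopen equalizers is injective if and only if $\SB(k)$ preserves $\cap$.
\end{lemma}

\begin{proof}
Let $k$ lie over $f$, and let $s,t\in G^{\star}$. Both $k(s\cap t)$ and $k(s)\cap k(t)$ are restrictions of $k(s)$, and they can be defined at $x$ only if $y=f(x)$ lies in $\dom s\cap\dom t$. At such a point, the first is defined exactly when $s(y)=t(y)$, and the second exactly when $k_x(s(y))=k_x(t(y))$. Every pair of points of $G_y$ has the form $(s(y),t(y))$. Hence the two sections coincide for all $s$ and $t$ if and only if every $k_x$ is injective.
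\end{proof}

This proves Theorem \ref{th:int}. Corollary \ref{cor:int} follows from it by the argument given for Corollary \ref{cor:main}.

\end{document}
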